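\documentclass[aps,prd,10pt,twocolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact yield of post-inflationary axions with a rapidly growing mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the axion is born after inflation, its abundance is set by the nonlinear evolution of an inhomogeneous field, and is known only from simulations and estimates calibrated on them. For a mass $m_a^2\propto T^{-n}$ with $n\simeq6$--8, several simulations find fewer axions than angle-averaged misalignment predicts. Here we solve the production problem analytically in the limit of large $n$. For planar fields of any amplitude and spectrum we obtain the yield exactly, together with a sum rule: each unit area of domain wall removes $4\pi f_a^2$ axions, although its rest energy is worth only $8f_a^2$. Pre-existing radiation of energy density $\rho$ adds at most $2f_a\sqrt{2\rho}$ axions per unit volume, and the constant is optimal. For three-dimensional fields with slowly varying gradients the yield is an elementary function of those gradients. If they are Gaussian, the production efficiency first falls to about $0.6$ as the wall density grows, and later rises above unity. These results have no fitted coefficients. They count the axions present once the walls have formed; the subsequent collapse of the string-wall network is not computed.
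\end{abstract}

\maketitle

\section{Introduction}

Axions and axion-like particles are produced as cold dark matter (DM) when their mass overcomes the Hubble friction~\cite{mis}. In the post-inflationary scenario the field is by then a random medium containing strings and the waves they have radiated, and the mass adds domain walls. The final abundance is usually quoted as an \emph{efficiency}: the number of axions divided by the prediction of homogeneous, nonlinear misalignment averaged over the initial angle.

O'Hare, Pierobon, Redondo and Wong~\cite{OHare} measured the efficiency for $m_a^2\propto T^{-n}$. They found that it falls from $1.25$ at $n=0$ to $0.68\pm0.07$ at $n=6$. At high string tension Klaer and Moore~\cite{KM} obtained $0.78\pm0.12$ for $n=7.6$. A field with extra gradient energy can therefore make fewer axions than a homogeneous one. Reference~\cite{KM} attributed this to the regions near the top of the potential, which dominate the misalignment average but turn into walls. Chaumet and Moore~\cite{CM} added the expectation that misalignment becomes accurate when the mass appears abruptly. Both arguments are qualitative.

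A second line of work extrapolates the radiation from strings to the physical tension~\cite{GHV,Saikawa,Benabou}. If this radiation has a large amplitude, its number is not conserved while the mass grows. Gorghetto, Hardy and Villadoro~\cite{GHV} estimated that the surviving number scales roughly as the square root of the radiation energy, and fitted the coefficients to simulations.

In this paper we derive both the deficit and the square-root law from one exact solution. At large $n$ the mass grows exponentially, and the planar problem becomes integrable. We construct a conserved function and evaluate it before and after the mass turns on. The main results are the sum rule~\eqref{eq:sum}, the bound~\eqref{eq:bound}, and the yield formula~\eqref{eq:Y} with its Gaussian average~\eqref{eq:gauss}.

Section~\ref{sec:setup} defines the limit and the initial conditions. Section~\ref{sec:dyn} follows the field through the onset of oscillations, Sec.~\ref{sec:dm} extracts the DM yield, and Sec.~\ref{sec:conc} concludes. The appendices contain the proof of the bound and a check against linear theory.

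\section{The calculation}\label{sec:setup}

\subsection{Model and units}

We take one vacuum, a heavy radial mode and radiation domination. Outside the string cores, the axion angle obeys
\begin{equation}
\ddot\theta+3H\dot\theta-\frac{\nabla^2\theta}{R^2}+m_a^2\sin\theta=0,\qquad m_a^2\propto R^{\,n},
\end{equation}
where $R$ is the scale factor. The conformal mass $Rm_a$ grows at the rate $(n+2)H/2$. We mark with an asterisk the moment when this rate equals $m_a$, and call their common value
\begin{equation}
\gamma=\tfrac12(n+2)H_*=m_{a*}.
\end{equation}
Let $t=\gamma R_*(\eta-\eta_*)$, with $\eta$ the conformal time, and measure comoving lengths in units of $1/\gamma R_*$. With $\delta=2/(n+2)$ we have $R/R_*=1+\delta t$, so that
\begin{equation}\label{eq:finite}
\theta_{tt}+\frac{2\delta}{1+\delta t}\theta_t-\nabla^2\theta+(1+\delta t)^{2/\delta}\sin\theta=0 .
\end{equation}
As $n\to\infty$ at fixed $t$, this becomes
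\begin{equation}\label{eq:eom}
\theta_{tt}-\nabla^2\theta+m^2\sin\theta=0,\qquad m=e^t .
\end{equation}

The energy density is $\mathcal H=\frac12\theta_t^2+\frac12(\nabla\theta)^2+V$, with $V=m^2(1-\cos\theta)$. We write $\varepsilon$ for its mean before the mass matters, $N_a$ for the mean axion number density at $t\gg1$, and $A_w$ for the wall area per unit volume. The physical values, referred to $R=R_*$, are
\begin{equation}
\rho=\gamma^2f_a^2\,\varepsilon,\qquad n_a=\gamma f_a^2N_a,\qquad A=\gamma A_w .
\end{equation}

We take $n\to\infty$ before $t\to\infty$. The axions are thus counted after the walls have formed, but before the network collapses, which takes a time $t=\mathcal O(n)$. We call $N_a$ the \emph{prompt} yield.

\subsection{Initial conditions}

The massless theory is invariant under $\theta\to\theta+\alpha$, and so is the ensemble of post-inflationary fields. We may therefore average over a uniformly distributed constant $\alpha$.

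We first treat planar fields. With $p=t+x$ and $q=t-x$, the general incoming solution is
\begin{equation}
\theta_{\rm in}=\alpha+F(p)+G(q),\qquad \varepsilon=\av{F'^2}+\av{G'^2}.
\end{equation}
We take $F'$ and $G'$ to be smooth, bounded together with their derivatives, and either periodic or statistically homogeneous. They need not be small or slowly varying. Brackets denote the average over position and $\alpha$.

Equation~\eqref{eq:eom} is equivalent to the Volterra equation
\begin{equation}
\theta=\theta_{\rm in}-\frac14\int_{-\infty}^p\!\dd p'\!\int_{-\infty}^q\!\dd q'\,e^{p'+q'}\sin\theta .
\end{equation}
Iteration gives a unique global solution. The quantities $\theta$, $\theta_p$ and $\theta_q$ differ from their incoming values by at most $e^{2t}/4$.

\subsection{Comparison with previous calculations}

The coordinates $e^p$ and $e^q$ map the planar Eq.~\eqref{eq:eom} to the constant-mass sine-Gordon equation inside a light cone. Its inverse scattering theory is classical~\cite{AKNS,FT}, including problems posed on characteristics~\cite{KN,Karpenko}, and integrable versions with a variable mass have been discussed before~\cite{Kundu}. The homogeneous case is a Painlev\'e III equation whose connection formula is known~\cite{IN}. The interpretation of a breather's action as a particle number goes back to Ref.~\cite{DHN}. To our knowledge, the inhomogeneous yield, the sum rule and the energy bound derived below are new.

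\section{Dynamics of the field}\label{sec:dyn}

\subsection{All times: a conserved function}

Let $\sigma_i$ be the Pauli matrices, $J=-i\sigma_2$ the generator of plane rotations, and $\hat e_{1,2}$ the unit vectors. For a real parameter $s$, define
\begin{equation}
a=\tfrac14e^{p-s},\quad b=\tfrac14e^{q+s},\quad S=\sigma_3\cos\theta+\sigma_1\sin\theta .
\end{equation}
Note that $ab=m^2/16$ and $a+b=\frac m2\cosh(x-s)$. We use the sine-Gordon Lax pair in the real form
\begin{equation}\label{eq:lax}
\psi_p=\left(\tfrac12\theta_pJ+a\sigma_3\right)\psi,\qquad \psi_q=-bS\psi .
\end{equation}
Since $[J,S]=2\partial_\theta S$ and $[\sigma_3,\sigma_1]=-2J$, the compatibility condition is $\theta_{pq}+4ab\sin\theta=0$, which is Eq.~\eqref{eq:eom}. The substitution
\begin{equation}\label{eq:swap}
\psi\to\sigma_1e^{-\theta J/2}\psi
\end{equation}
exchanges $(p,a)$ with $(q,b)$ in Eq.~\eqref{eq:lax}.

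At fixed time,
\begin{equation}\label{eq:laxx}
\psi_x=\left(\tfrac12\theta_pJ+a\sigma_3+bS\right)\psi .
\end{equation}
There is one decaying solution at each end,
\begin{align}
\psi^+&\simeq e^{-a}\hat e_2, & x&\to+\infty,\nonumber\\
\psi^-&\simeq e^{-b}e^{\theta J/2}\hat e_1, & x&\to-\infty .
\end{align}
To construct $\psi^+$, put $\Psi=e^{a-b}\psi^+$ and $E=\frac12\theta_pJ+b(S+1)$. Then
\begin{align}
\Psi_1&=-\int_x^\infty\! e^{-2[a(x')-a(x)]}(E\Psi)_1\,\dd x',\nonumber\\
\Psi_2&=1-\int_x^\infty (E\Psi)_2\,\dd x'.
\end{align}
The first line gives $\Psi_1=\mathcal O(1/a)$. The second integrand is then $\mathcal O(1/a+b)$, so the iteration converges. The solution $\psi^-$ follows from Eq.~\eqref{eq:swap}.

These solutions also satisfy the time equation implied by Eq.~\eqref{eq:lax}. By compatibility, its residual on $\psi^+$ is a decaying solution of Eq.~\eqref{eq:laxx}, and so is a multiple of $\psi^+$. The second component of the residual is $o(e^{-a})$, so the multiple vanishes. The same applies to $\psi^-$. All the matrices are traceless, and hence
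\begin{equation}
W(s)=\det(\psi^-,\psi^+)
\end{equation}
is independent of both $x$ and $t$. The construction extends analytically to $|{\rm Im}\,s|<\pi/2$.

\subsection{$t\ll-1$: free waves}

We evaluate $W$ at $x=s$ as $t\to-\infty$. On $x\geq s$ the term $bS$ can be dropped, because $\int_s^\infty b\,\dd x=m/4\to0$, and $\theta_p$ can be replaced by $F'$. Thus $\psi^+$ tends to the decaying solution of
\begin{equation}\label{eq:chiral}
\partial_p\psi_F=\left(\tfrac12F'J+a\sigma_3\right)\psi_F .
\end{equation}
Writing $\psi_F=|\psi_F|e^{\zeta J/2}\hat e_2$ gives $\partial_p\ln|\psi_F|=-a\cos\zeta$ and
\begin{equation}\label{eq:zeta}
\partial_p\zeta=F'+2a\sin\zeta,\qquad \zeta(+\infty)=0 .
\end{equation}
From this first-order equation we define
\begin{align}
r_F(s)&=\frac8\pi\int_{-\infty}^\infty a\,(1-\cos\zeta)\,\dd p\;\geq0,\label{eq:r}\\
\Phi_F(s)&=\lim_{p\to-\infty}\,[F(p)-\zeta(p)].
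\end{align}
The function $\Phi_F$ is a nonlinear smoothing of $F$ around $p=s$.

Using Eq.~\eqref{eq:swap} for $x\leq s$, we have
\begin{align}
\psi^+&\simeq e^{-\pi r_F(s)/8}\,e^{[F-\Phi_F(s)]J/2}\,\hat e_2,\nonumber\\
\psi^-&\simeq e^{-\pi r_G(-s)/8}\,e^{[\theta-G+\Phi_G(-s)]J/2}\,\hat e_1 .
\end{align}
Since $\theta-F-G\to\alpha$, their determinant is
\begin{equation}\label{eq:Win}
\boxed{\;W(s)=e^{-\frac\pi8[r_F(s)+r_G(-s)]}\cos\frac{\alpha+\Theta(s)}2\;}
\end{equation}
with $\Theta(s)=\Phi_F(s)+\Phi_G(-s)$. The global phase appears only in the cosine.

\subsection{$t\gg1$: axions, walls and axitons}\label{sec:late}

Conservation of $W$ limits the energy of the final state. Write the full solution as $\psi^+=|\psi^+|e^{\chi J/2}\hat e_2$. Equation~\eqref{eq:laxx} gives
\begin{align}
\partial_x\big(\ln|\psi^+|&+a-b\big)\nonumber\\
&=a(1-\cos\chi)+b\,[1-\cos(\chi-\theta)]\nonumber\\
&\geq a+b-|a+be^{i\theta}|\nonumber\\
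&\geq\frac{ab\,(1-\cos\theta)}{a+b}.
\end{align}
Integrating over $x$, and using $|W|\leq|\psi^+||\psi^-|$ at $x\to-\infty$, we find
\begin{equation}
-\ln|W(s)|\geq\frac1{8m}\int V\sech(x-s)\,\dd x .
\end{equation}
Hence $\av V\leq m\mathcal N$, where
\begin{equation}\label{eq:calN}
\mathcal N\equiv-\frac8\pi\av{\ln|W|}
\end{equation}
is finite by Eq.~\eqref{eq:Win}. Because $\dd\av{\mathcal H}/\dd t=2\av V$, it follows that $\av{\mathcal H}\leq\varepsilon+2m\mathcal N$ at all times.

An excursion of $\theta$ by a fixed amount from the vacuum costs an energy of order $m$. At late times there is therefore only a bounded number of such lumps per unit length, and the field between them is small. On the time scale $1/m$ of a lump the mass is constant. Generic localised solutions of the constant-mass equation resolve into kinks, antikinks, breathers and decaying radiation~\cite{FT,CLL}. Their momenta are then conserved while $m$ grows, so all of them come to rest. The kinks are the domain walls, and the breathers are planar axitons.

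We adopt this standard description of the final state, and evaluate $W$ on it at leading order in $1/m$. This is the one step of the planar calculation for which we do not supply uniform error estimates.

\emph{Free axions.} Between the lumps $\theta=\mathcal O(m^{-1/2})$ modulo $2\pi$, and $\theta_p\simeq\theta_t/2$. The local number density is $N(x)=\mathcal H/m$. The matrix in Eq.~\eqref{eq:laxx} has eigenvalues $\pm\Lambda$, where
\begin{align}
\Lambda^2&=(a+b)^2-2ab(1-\cos\theta)-\tfrac14\theta_p^2\nonumber\\
&\simeq(a+b)^2-\tfrac18mN .
\end{align}
Its eigenvectors differ from those of the vacuum by $\mathcal O(m^{-1/2})$ and vary slowly on the scale $1/\Lambda$. The WKB approximation therefore applies, and this region contributes $\int(\Lambda-a-b)\,\dd x$ to $\ln|W|$.

\emph{Solitons.} Across a soliton at $x_j$, both $a$ and $b$ are constant. Equation~\eqref{eq:laxx} is then the usual scattering problem at spectral parameter $ie^{s-x_j}$, and $W$ acquires the soliton's Blaschke factor~\cite{FT}. A kink at rest has eigenvalue $i$ and energy $8m$. A breather at rest has eigenvalues $e^{i\mu}$ and $-e^{-i\mu}$, energy $16m\sin\mu$, and frequency $m\cos\mu$.

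Multiplying the contributions gives
\begin{align}\label{eq:Wout}
W(s)={}&\pm\exp\left[-\frac18\int N(x)\sech(x-s)\,\dd x\right]\nonumber\\
&\times\prod_{\rm walls}\tanh\frac{s-x_j}2\nonumber\\
&\times\prod_{\rm axitons}\frac{\cosh(s-x_l)-\sin\mu_l}{\cosh(s-x_l)+\sin\mu_l}\,.
\end{align}
The number of axions bound in a breather is its action, $\int\dd({\rm energy})/{\rm frequency}=16\mu$~\cite{DHN}. We include these axions in $N_a$.

\section{Dark matter}\label{sec:dm}

\subsection{Number density}

We now compute $\mathcal N$ in two ways. At late times we need the integrals
\begin{gather}
\int\sech s\,\dd s=\pi,\qquad \int\ln\left|\coth\frac s2\right|\dd s=\frac{\pi^2}2,\nonumber\\
\int\ln\frac{\cosh s+\sin\mu}{\cosh s-\sin\mu}\,\dd s=2\pi\mu ,
\end{gather}
the last of which follows by differentiating in $\mu$. By Eqs.~\eqref{eq:calN} and \eqref{eq:Wout}, a free axion contributes 1 to $\mathcal N$, an axiton $16\mu$, and a wall $4\pi$.

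At early times we use Eq.~\eqref{eq:Win}. The average of $\ln|\cos[(\alpha+\Theta)/2]|$ over $\alpha$ is $-\ln2$ for every $\Theta$. Equating the two evaluations,
\begin{equation}\label{eq:sum}
\boxed{\;N_a+4\pi A_w=N_0+Q,\qquad N_0=\frac{8\ln2}\pi\;}
\end{equation}
where $Q=\av{r_F}+\av{r_G}$. A homogeneous field at rest has $Q=A_w=0$, so $N_0\simeq1.765$ is the angle-averaged nonlinear misalignment yield.

The walls are the real zeros of $W$, which lie at $\alpha+\Theta=\pi$ modulo $2\pi$. Averaging their number over $\alpha$ gives
\begin{equation}\label{eq:Aw}
A_w=\frac{\av{|\Theta'|}}{2\pi}.
\end{equation}
Equations~\eqref{eq:sum} and \eqref{eq:Aw} reduce the yield of any planar field to the ordinary differential equation~\eqref{eq:zeta}.

The term $Q$ is controlled by the incoming energy alone. In Appendix~\ref{app:bound} we prove
\begin{equation}\label{eq:chiralbound}
\av{r_F}+\frac\pi4\av{r_F^2}\leq\pi\av{F'^2}.
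\end{equation}
We add the same inequality for $G$ and use $\av{r_F^2}+\av{r_G^2}\geq Q^2/2$. This gives $Q+\pi Q^2/8\leq\pi\varepsilon$, or
\begin{equation}\label{eq:bound}
\boxed{\;0\leq Q\leq\frac4\pi\left(\sqrt{1+\frac{\pi^2\varepsilon}2}-1\right)\;}
\end{equation}
In particular $Q\leq\pi\varepsilon$ and $Q\leq2\sqrt{2\varepsilon}$. In physical units,
\begin{equation}\label{eq:phys}
0\leq n_a-n_a^{\rm mis}+4\pi f_a^2A\leq2f_a\sqrt{2\rho}\,.
\end{equation}
In linear theory the number grows in proportion to $\rho$ at fixed spectral shape. The slower square-root growth estimated in Ref.~\cite{GHV} is here an upper bound for every planar spectrum.

\subsection{Uniform gradients}

Consider $\theta_{\rm in}=\alpha+vt+gx$, for which $F'=(v+g)/2$ and $G'=(v-g)/2$. For constant $F'=c$, combine the components of $\psi_F$ into $Z=\psi_{F1}+i\psi_{F2}$. Equation~\eqref{eq:chiral} becomes $a\,\partial_aZ=\frac{ic}2Z+a\bar Z$. The recurrence $aK_\nu'=-\nu K_\nu-aK_{\nu-1}$ shows that the solution with $Z\simeq ie^{-a}$ is
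\begin{equation}
Z=i\sqrt{2a/\pi}\,K_{(1-ic)/2}(a).
\end{equation}
As $a\to0$, $|Z|^2\to|\Gamma(\frac{1-ic}2)|^2/\pi=\sech(\pi c/2)$. Together with translation symmetry, this gives
\begin{equation}\label{eq:rc}
r_F=\frac4\pi\ln\cosh\frac{\pi c}2,\qquad\Phi_F=cs+{\rm const}.
\end{equation}
Hence $\Theta'=g$ and $A_w=|g|/2\pi$. The sum rule yields $N_a=Y(v,g)$, with
\begin{equation}\label{eq:Y}
\boxed{\;Y=\frac4\pi\ln\left(2\cosh\frac{\pi v}2+2\cosh\frac{\pi g}2\right)-2|g|\;}
\end{equation}

Here $W$ has no complex zeros, so no axitons form. We can also read off where the axions are. As ${\rm Im}\,s\to\pi/2$, the soliton factors in Eq.~\eqref{eq:Wout} have unit modulus and the real part of the kernel tends to $\pi$ times a delta function. Therefore $N(x)=-\frac8\pi\ln|W(x+i\pi/2)|$, that is,
\begin{equation}\label{eq:profile}
N(x)=\frac4\pi\ln\frac{\cosh(\pi v/2)+\cosh(\pi g/2)}{\cos[\alpha+\Theta(x)]+\cosh(\pi g/2)} .
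\end{equation}

Two limits provide checks, and Appendix~\ref{app:lin} gives a third. For $v=g=0$ we get $N=-\frac8\pi\ln|\cos(\alpha/2)|$, which is the Painlev\'e III connection formula~\cite{IN}. For $g=0$ and $|v|\gg1$ we get $Y\simeq2|v|$, the factor of two found in kinetic misalignment~\cite{CHH}. In this case $\varepsilon=v^2/2$, so the constant in Eq.~\eqref{eq:phys} cannot be lowered.

For a static gradient,
\begin{equation}
Y(0,g)=\frac8\pi\ln\left(1+e^{-\pi|g|/2}\right).
\end{equation}
Adding gradient energy thus lowers the yield monotonically. Equation~\eqref{eq:profile} shows why: the gradient cuts off the logarithmic peak of $N$ at the top of the potential.

\subsection{Efficiency in three dimensions}

Call a family of incoming fields \emph{locally uniform} if, as $n\to\infty$, the field around a typical point converges on bounded regions to $\alpha+vt+\mathbf g\cdot\mathbf x$, in the local energy norm. We also require that exceptional regions carry no finite part of $\varepsilon$. Physically, the derivatives of $\theta$ must vary on scales much longer than $1/\gamma$, but they may be large. For $\xi$ strings per Hubble volume, only a fraction $\mathcal O(\xi/n^2)$ of space lies within a few $1/\gamma$ of a core, and we leave it out.

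At fixed $t$, the solution of Eq.~\eqref{eq:finite} depends only on the data in the past light cone. Since $\sin\theta$ is Lipschitz, the usual energy estimate makes it continuous in those data and in $\delta$. The field therefore converges locally to the planar solution just found, oriented along $\mathbf g$. By the $U(1)$ symmetry, $\alpha$ is uniform and independent of $v$ and $\mathbf g$. The prompt efficiency and the wall density are thus
\begin{equation}\label{eq:3d}
\mathcal E\equiv\frac{N_a}{N_0}=\frac{\av{Y(v,|\mathbf g|)}}{N_0},\qquad A_w=\frac{\av{|\mathbf g|}}{2\pi}.
\end{equation}
Equations~\eqref{eq:sum} and \eqref{eq:phys} hold for these fields too, the latter by concavity of the square root. Applying $\ln\cosh x\leq x^2/2$ to Eq.~\eqref{eq:rc} gives, in addition,
\begin{equation}\label{eq:weak}
0\leq N_a-(N_0-4\pi A_w)\leq\frac\pi2\varepsilon .
\end{equation}
The loss to walls is of first order in the gradients, while the gain is of second order. Weak inhomogeneity therefore gives $\mathcal E<1$.

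Now take isotropic Gaussian waves. Then $v$ and the components of $\mathbf g$ are independent, with $\av{v^2}=\av{\mathbf g^2}=\varepsilon$. Define
\begin{equation}
X\equiv\pi A_w=\sqrt{2\varepsilon/3\pi}.
\end{equation}
Equation~\eqref{eq:Y} gives $N_a=\frac8\pi\av{\ln[2\cosh(\pi w/4)]}-4X$, where $w=v\pm|\mathbf g|$ with a random sign. The characteristic function of $w$ is $(1-\varepsilon k^2/3)e^{-2\varepsilon k^2/3}$. It follows that $u=|w|\sqrt{3/4\varepsilon}$ has the density
\begin{equation}
h(u)=\frac{3+u^2}{2\sqrt{2\pi}}\,e^{-u^2/2},\qquad u>0,
\end{equation}
and that $\av{|w|}=5X/2$. Separating the linear part of $\ln(2\cosh)$, we obtain
\begin{equation}\label{eq:gauss}
\boxed{\;N_a=X+\frac8\pi\int_0^\infty\! h(u)\ln\left(1+e^{-\pi u\sqrt{\varepsilon/3}}\right)\dd u\;}
\end{equation}

The derivative of $h(u)/h(0)$ with respect to $u^2$ lies in $[-\frac14,0]$, so $1-u^2/4\leq h(u)/h(0)\leq1$. The integrals of $\ln(1+e^{-u})$ and $u^2\ln(1+e^{-u})$ over $u>0$ are $\pi^2/12$ and $7\pi^4/360$. Therefore
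\begin{equation}\label{eq:twosided}
X+\frac1{\pi X}-\frac7{60\pi^2X^3}\leq N_a\leq X+\frac1{\pi X}.
\end{equation}

These bounds, with Eq.~\eqref{eq:weak} for $X<0.5$, fix the shape of the efficiency curve. It starts from unity at $X=0$. It is below unity for all $0<X\leq1.56$, and above unity for all $X\geq1.57$. Its minimum is broad: for $0.5\leq X\leq1.1$, which is almost a factor of five in incoming energy, $0.59<\mathcal E<0.79$. At large amplitude
\begin{equation}\label{eq:sqrt}
n_a\simeq\sqrt{\frac2{3\pi}}\;f_a\sqrt\rho\,,
\end{equation}
which determines the coefficient of the square-root law for long-wavelength radiation.

\subsection{Relic abundance and outlook}

Reference~\cite{OHare} expresses the relic abundance through $\theta_{\rm eff}^2$, the comoving number in units of $m_1f_a^2R_1^3$. Its reference time is defined by $m_1=c_1H_1$, with $c_1=\frac85(1+\frac n5)$. As $n\to\infty$, $R_*/R_1\to1$ and $\gamma/m_1\to25/16$, so the prompt yield corresponds to
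\begin{equation}
\theta^2_{\rm eff}=\frac{25\ln2}{2\pi}\,\mathcal E\simeq2.76\,\mathcal E .
\end{equation}
A network with fixed properties in Hubble units has $\varepsilon=\mathcal O(n^{-2})$, and hence $\mathcal E\to1$. This confirms the expectation of Ref.~\cite{CM}. The fit of Ref.~\cite{OHare} instead decreases to $\theta_{\rm eff}^2=2.07$. Unless the collapse destroys a finite fraction of the existing axions, that fit cannot hold at large $n$, and the decline of the efficiency must reverse.

Suppose that the collapse releases $yf_a^2$ axions per unit area of wall. Converting the tension $8m_af_a^2$ entirely into axions at rest corresponds to $y=8$. For weak gradients Eq.~\eqref{eq:weak} gives
\begin{equation}
\mathcal E_{\rm tot}=1-\frac{4\pi-y}{N_0}\,A_w+\mathcal O(\varepsilon).
\end{equation}
Even perfect conversion of the rest energy thus recovers only a fraction $2/\pi$ of the loss. This turns the double-counting argument of Ref.~\cite{KM} into a quantitative statement. We do not compute $y$. It is lowered by the emission of relativistic axions~\cite{CHS}, and raised by string energy and by the stretching of the walls. Reference~\cite{Benabou} suggests that the collapse could dominate the total at physical tension.

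We end with an extrapolation that our derivation does not control. Write the wall area per unit volume as $A=2H_*\mathcal A$, where $\mathcal A$ is the usual area parameter. Then
\begin{equation}
X=\frac{4\pi\mathcal A}{n+2},
\end{equation}
and the Gaussian efficiency is below unity for $\mathcal A\lesssim(n+2)/8$. For the representative value $\mathcal A=0.5$~\cite{Hiramatsu}, Eq.~\eqref{eq:twosided} gives $0.66<\mathcal E<0.68$ at $n=6$, compared with the measured $0.68\pm0.07$. It places $\mathcal E=1$ near $n=2$, while the simulations cross between $n=1$ and 2~\cite{OHare}. At $n=0$ it gives $1.84$, well above the measured $1.25$.

The closeness at $n=6$ is partly accidental. The simulated field is neither Gaussian nor locally uniform, and the measurement includes the collapse. Varying $\mathcal A$ from $0.25$ to $0.75$ allows values between $0.57$ and $0.83$. Finite-$n$ corrections to the homogeneous problem are also about 15\%.\footnote{The angle-averaged nonlinear yield exceeds the linear one by $24\ln2/\pi^2\simeq1.69$ in our limit. For $n=7.6$, Ref.~\cite{KM} quotes a nonlinear yield of $16.61$. In the same units the linear yield is $\frac\pi6\Gamma(1+\nu)^2(n+4)^{1+2\nu}\simeq8.49$, with $\nu=1/(n+4)$, so the ratio is $1.96$.} The comparison shows only that the mechanism has the right sign and size.

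\section{Conclusions}\label{sec:conc}

We have solved the nonlinear production of axions in the limit of rapid mass growth, for arbitrary planar fields and for locally uniform fields in three dimensions. The prompt yield equals the misalignment value, plus a positive term bounded by the incoming energy, minus $4\pi f_a^2$ per unit area of wall. The last term provides a mechanism for the low efficiencies seen in simulations. The second gives the square-root saturation expected at high string tension.

The calculation does not by itself give a new value for the QCD axion mass. That would require the corrections at finite $n$, short waves travelling in several directions, and the collapse yield $y$. It does give simulations a direct test. At large $n$, the distribution of $\dot\theta$ and $\nabla\theta$ just before the onset predicts, through Eq.~\eqref{eq:3d}, the number of axions just after it. Any later change in that number can then be assigned to the network.

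\appendix

\section{Proof of the energy bound}\label{app:bound}

We derive Eq.~\eqref{eq:chiralbound} from a trace identity, similar in spirit to the continuous strong Szeg\H{o} formula~\cite{Kac}. Assume first that $F'$ has compact support.

Put $U=e^p/4$, $z=e^{-s}$ and $\beta=F'/2U$. By Eq.~\eqref{eq:chiral}, $\Psi=e^{zU}\psi_F$ obeys
\begin{equation}\label{eq:ZS}
\partial_U\Psi_1=2z\Psi_1-\beta\Psi_2,\qquad\partial_U\Psi_2=\beta\Psi_1,
\end{equation}
with $\Psi=\hat e_2$ at large $U$. This solution is entire in $z$ and never vanishes. On the half-plane $z_1\equiv{\rm Re}\,z\geq0$, define
\begin{equation}
\ell=\ln|\Psi|^2,\qquad P=|\Psi_1|^2/|\Psi|^2 .
\end{equation}
Equation~\eqref{eq:ZS} gives $\partial_U\ell=4z_1P$, so $\ell=0$ on the imaginary axis. At $U=0$ and real $z$, $\ell=-\pi r_F/4$.

In this appendix $\nabla$ and $\Delta$ act on the $z$ plane. With $M=\Psi_1/\Psi_2$, holomorphy implies
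\begin{equation}
\Delta\ell=\frac{4|\partial_zM|^2}{(1+|M|^2)^2}\geq0,\qquad\Delta P=(1-2P)\Delta\ell .
\end{equation}
The second relation can be written $2P\Delta\ell=\Delta(\ell-P)$. Using it and $\Delta z_1=0$,
\begin{align}\label{eq:div}
\partial_U&\left(\Delta\ell+|\nabla\ell|^2\right)\nonumber\\
&=4\Delta(z_1P)+8\nabla\!\cdot(z_1P\nabla\ell)-4z_1\Delta(\ell-P)\nonumber\\
&=4\nabla\!\cdot\left[\ell\nabla z_1-z_1\nabla\ell+2z_1(\nabla P+P\nabla\ell)\right].
\end{align}
The flux vanishes on the imaginary axis.

At large $|z|$, repeated integration by parts in Eq.~\eqref{eq:ZS} gives the differentiable expansions
\begin{equation}
\Psi_1=\frac\beta{2z}+\mathcal O(z^{-2}),\qquad\Psi_2=1-\frac C{2z}+\mathcal O(z^{-2}),
\end{equation}
where $C=\int_U^\infty\beta^2\,\dd U'$. With $\varphi=\arg z$, we have $\ell\simeq-C\cos\varphi/|z|$ and $P=\mathcal O(|z|^{-2})$. The flux through a large semicircle is therefore $-8C\int\cos^2\!\varphi\,\dd\varphi=-4\pi C$. Integrating Eq.~\eqref{eq:div} over the half-plane and over $U>0$ gives
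\begin{align}\label{eq:trace}
\int_{z_1>0}\left(\Delta\ell+|\nabla\ell|^2\right)_{U=0}\dd^2z&=4\pi\int_0^\infty U\beta^2\,\dd U\nonumber\\
&=\pi\int F'^2\,\dd p .
\end{align}

The left side is conformally invariant, so we evaluate it on the strip $z=e^{-s+i\varphi}$, $|\varphi|<\pi/2$. There $\ell$ vanishes on both edges, equals $-\pi r_F/4$ on the centre line, and decays exponentially in $|s|$. The Cauchy--Schwarz inequality on each half of the strip gives
\begin{equation}
\int(\partial_\varphi\ell)^2\,\dd\varphi\geq\frac\pi4r_F^2 .
\end{equation}
The function $L(\varphi)=\int\ell\,\dd s$ is convex, because $L''=\int\Delta\ell\,\dd s\geq0$. Hence
\begin{align}
\iint\Delta\ell\,\dd s\,\dd\varphi&=L'(\tfrac\pi2)-L'(-\tfrac\pi2)\nonumber\\
&\geq-\frac4\pi L(0)=\int r_F\,\dd s .
\end{align}
Inserting both estimates in Eq.~\eqref{eq:trace},
\begin{equation}\label{eq:compact}
\int\left(r_F+\frac\pi4r_F^2\right)\dd s\leq\pi\int F'^2\,\dd p .
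\end{equation}

For an extended field, cut $F'$ off smoothly outside a long interval. A cut at distance $d$ to the left of $s$ changes $r_F(s)$ by $\mathcal O(e^{-d})$, because of the weight $a$ in Eq.~\eqref{eq:r}. A cut at distance $d$ to the right changes $\Psi$ there by $\mathcal O(1/a)=\mathcal O(e^{-d})$. Evolution towards smaller $U$ does not increase norms, and $r_F$ is bounded for bounded $F'$, so the change in $r_F(s)$ is again $\mathcal O(e^{-d})$. The ends thus contribute a bounded amount to Eq.~\eqref{eq:compact}. Dividing by the length of the interval proves Eq.~\eqref{eq:chiralbound}.

\section{Check against linear theory}\label{app:lin}

Take $\alpha=G=0$, and let $F$ be a small sinusoid of wavenumber $k$. The linearised Eq.~\eqref{eq:eom} has the modes $2^{ik}\Gamma(1+ik)J_{ik}(e^t)e^{ikx}$, where $J_{ik}$ is a Bessel function. Their late-time form gives the spatial average
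\begin{equation}\label{eq:linear}
N_a=k\coth(\pi k)\,\av{F^2}.
\end{equation}

Equations~\eqref{eq:Win} and \eqref{eq:Wout} predict $N_a=\av{\Phi_F^2}/\pi+\av{r_F}$. Linearising Eq.~\eqref{eq:zeta} gives
\begin{equation}
\zeta(p)=-\int_0^\infty F'(p+\tau)\,e^{-2a(e^\tau-1)}\,\dd\tau
\end{equation}
and $\Phi_F=\int2ae^{-2a}F\,\dd p$. Hence $\av{\Phi_F^2}=|\Gamma(1+ik)|^2\av{F^2}$, and
\begin{align}
\frac{\av{r_F}}{\av{F^2}}&=\frac{2k^2}\pi\int_0^\infty\!\!\int_0^\infty\frac{\cos k(\tau-\tau')}{e^\tau+e^{\tau'}-2}\,\dd\tau\,\dd\tau'\nonumber\\
&=\frac{2k^2}\pi\int_0^\infty\cos(k\tau)\ln\coth\frac\tau2\,\dd\tau\nonumber\\
&=k\tanh\frac{\pi k}2 .
\end{align}
The two terms add to $k/\sinh(\pi k)+k\tanh(\pi k/2)=k\coth(\pi k)$, in agreement with Eq.~\eqref{eq:linear} for every $k$.

\end{document}
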